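\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\OM}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator*{\hocolim}{hocolim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}

\title[Homotopy fibers and modularity]
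{Homotopy fibers of Salvetti complexes and the failure of modularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the homotopy fiber of the map from the Salvetti complex of an
oriented matroid to that of its restriction to an arbitrary subset $A$.
Let $m$ be the least rank of a flat inside which $A$ fails to be a
modular flat. In degrees below $m-1$ the homology of the fiber is
finitely generated and is given by the same formula as for a modular
fibration. In degree $m-1$ it is infinite dimensional over every field.
Consequently the homotopy fiber is finite if and only if the map is a
poset quasi-fibration, if and only if $A$ is a modular flat. This
extends a theorem of M\"ucksch and provides its converse. The statements
on homotopy fibers also hold for complex hyperplane arrangements.

The proof combines a model by pairs of covectors, a Lefschetz theorem for
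quotients of oriented matroids, and a spectral sequence indexed by the
flats disjoint from $A$.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the homotopy groups of arrangement
complements comes from fibrations, and a basic source of these is
Stanley's notion of a modular flat \cite{Sta}. Terao \cite{Ter} proved
that projecting a complex arrangement along a modular flat of corank one
gives a fiber bundle of complements. Together with the work of Falk and
Randell \cite{FR}, this shows that supersolvable arrangements are
aspherical. Paris \cite{Par} removed the condition on the corank. Falk
and Proudfoot \cite{FP} identified the fiber and showed that the
monodromy acts trivially on its cohomology.

For a complexified real arrangement the complement is modeled by the
Salvetti complex \cite{Sal}, which is defined for every oriented matroid
\cite{GR}. M\"ucksch \cite[Thm.~6.4]{Mue} carried Terao's theorem over to
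this setting: localization at a modular flat of corank one is a poset
quasi-fibration of Salvetti complexes whose homotopy fiber is a finite
graph. He deduced that supersolvable oriented matroids have aspherical
Salvetti complexes, with fundamental groups built from free groups.

The map in question needs no hypothesis. If $\OM$ is a simple oriented
matroid on $E$ and $A\subseteq E$ is any subset, restriction of sign
vectors gives a map
\[
  \wt\rho_A:\Sc=\Sc(\OM)\longrightarrow \Sc_A=\Sc(\OM|_A).
\]
Let $F_A$ be its homotopy fiber. One would like to know how much of the
fibration theorem survives for general $A$, and whether $F_A$ can be
finite without modularity. It is observed in \cite[\S2]{FP} that only
modular flats have geometric fibers with constant intersection lattice.
This does not decide the matter, since the homotopy fiber can be much
better behaved than the actual fibers (Example~\ref{ex:circuit}).

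We answer both questions in terms of one number. Define the
\emph{threshold} of $A$ by
\[
  m(A):=\min\{\rk W \mid W \text{ a flat, }
  A\cap W \text{ is not a modular flat of } \OM|_W\}.
\]
Thus $m(A)=\infty$ exactly when $A$ is a modular flat, and otherwise
$2\le m(A)\le \rk\OM$. Lemma~\ref{lem:threshold} expresses $m(A)$ by
circuits. We write $\mu(Y)$ for the M\"obius invariant of a flat $Y$, and
$\omega_e\in H^1(\Sc)$, $e\in E$, for the Orlik--Solomon generators.

\begin{theorem}\label{thm:main}
Let $\OM$ be a simple oriented matroid on $E$, let $A\subseteq E$ and let
$m=m(A)$.
\begin{enumerate}[(i)]
\item For $i\le m-2$ the group $H_i(F_A;\ZZ)$ is free of rank
\[
  \sum_{\rk Y=i,\ Y\cap A=\emptyset}|\mu(Y)|,
\]
where $Y$ runs over flats. It injects into $H_i(\Sc;\ZZ)$, and
$\pi_1(\Sc_A)$ acts trivially on it. In these degrees $H^*(F_A;\ZZ)$
coincides with $H^*(\Sc;\ZZ)/(\omega_a\mid a\in A)$.
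\item If $m<\infty$, then $H_{m-1}(F_A;\kk)$ is infinite dimensional for
every field $\kk$.
\end{enumerate}
\end{theorem}

So the homological content of the modular fibration theorem holds for
every subset up to an explicit degree, and it fails in the next one. In
particular we obtain a converse that depends only on the homotopy class
of the map.

\begin{theorem}\label{thm:equiv}
For $A\subseteq E$ the following are equivalent.
\begin{enumerate}[(a)]
\item $A$ is a modular flat.
\item $\wt\rho_A$ is a poset quasi-fibration.
\item $F_A$ is homotopy equivalent to a finite complex.
\item For some field $\kk$, the space $H_i(F_A;\kk)$ is finite
dimensional for all $i<\rk\OM$.
\end{enumerate}
\end{theorem}

The implication (a)$\Rightarrow$(b) is the combinatorial form of Paris's
theorem, and in corank one it is M\"ucksch's result. We need it and
include a proof. The contribution of this paper is Theorem~\ref{thm:main}
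for non-modular $A$, and with it the implication (d)$\Rightarrow$(a). To
our knowledge both are new even for hyperplane arrangements, and we also
prove them for all complex arrangements (Theorem~\ref{thm:complex}).
Further consequences are converses to the results on fundamental groups
in \cite[\S7]{Mue}. Part (i) of Theorem~\ref{thm:main} concerns homology
only. We do not prove that $F_A$ has a finite $(m-2)$-skeleton; see
Question~\ref{que}.

Our main tool is the description of the Salvetti complex by pairs of
covectors, due to Delucchi and Falk \cite{DF}. We confine the two
covectors to different sets and then exchange them. This yields both the
quasi-fibration and a Lefschetz theorem for quotients, which replaces the
results on generic sections used by Dimca and Papadima \cite{DP}. A
version of the Leray spectral sequence of an open inclusion then reduces
the homology of $F_A$ to such quotients. The idea that the lifts of one
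vanishing cycle to an infinite cover produce infinitely generated
homology is taken from Dimca, Papadima and Suciu \cite{DPS}.

\medskip
Section~\ref{sec:prelim} collects the background, and
Section~\ref{sec:pairs} sets up the pair model. Modular flats are treated
in Section~\ref{sec:modular} and quotients in Section~\ref{sec:quot}.
Section~\ref{sec:main} constructs the spectral sequence and proves the
two theorems. Sections~\ref{sec:groups} and~\ref{sec:examples} contain
the applications to fundamental groups, examples, and the complex case.

\section{Preliminaries}\label{sec:prelim}

\subsection{Posets and homotopy fibers}

Topological statements about a finite poset $P$ refer to its order
complex $|P|$. The dual poset is $P^\vee$. For an order preserving map
$f:P\to Q$ put $(f\downarrow q)=f^{-1}(Q_{\le q})$. We use two theorems
of Quillen \cite{Qui}. By Theorem~A, $f$ is a homotopy equivalence if all
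$f^{-1}(Q_{\le q})$, or all $f^{-1}(Q_{\ge q})$, are contractible.
Following \cite{Mue}, $f$ is a \emph{poset quasi-fibration} if
$(f\downarrow a)\hookrightarrow(f\downarrow b)$ is a homotopy equivalence
whenever $a\le b$. By Theorem~B, the natural map from $(f\downarrow a)$
to the homotopy fiber over $a$ is then a homotopy equivalence.

A map is \emph{$n$-connected} if its homotopy fibers are
$(n-1)$-connected, where $(-1)$-connected means nonempty. The inclusion
of a subcomplex containing the $n$-skeleton is $n$-connected.

\subsection{Oriented matroids}

Our reference is \cite{BLSWZ}. Throughout, $\OM=(E,\Lc)$ is a simple
oriented matroid with covector poset $\Lc$. We write $z(\sigma)$ for the
zero set of a sign vector, $\sigma\circ\tau$ for composition and
$S(\sigma,\tau)$ for the separating set. The flats are the zero sets of
covectors, and $\cl$ denotes closure. The poset $\Lc^\vee$ is the face
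poset of a regular cell decomposition of a ball of dimension $\rk\OM$.

For any sign vector $\tau$ let
$\Lc_{\ge\tau}=\{\sigma\in\Lc\mid\sigma\ge\tau\}$. A sign vector given on
a subset of $E$ is extended by zeros here. If $\tau$ is a covector, then
$\Lc_{\ge\tau}\cong\Lc|_{z(\tau)}$. In general $\Lc_{\ge\tau}$ is empty
or a conditional oriented matroid, which gives the following fact.

\begin{lemma}[{\cite{BCK}, \cite[Prop.~2.2]{DDP}}]\label{lem:convex}
For any oriented matroid, simple or not, $\Lc_{\ge\tau}$ is empty or
contractible.
\end{lemma}

A \emph{quotient} of $\OM$ is an oriented matroid $\Nc$ on $E$ with
$\Lc(\Nc)\subseteq\Lc$. A quotient of the same rank equals $\OM$, because
the nonzero covectors then form two spheres of equal dimension, one
inside the other.

For a flat $Y$ let $\Lc^Y=\{\sigma\in\Lc\mid Y\subseteq z(\sigma)\}$. If
$Y\cap A=\emptyset$, then $\Lc^Y|_A$ is the set of covectors of
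\[
  \Nc_Y:=(\OM/Y)|_A .
\]
This is a loopless quotient of $\OM|_A$, with rank function
$I\mapsto\rk(I\cup Y)-\rk Y$.

\subsection{Modular flats and the threshold}

A flat $X$ is \emph{modular} if
$\rk X+\rk Y=\rk(X\cup Y)+\rk(X\cap Y)$ for all flats $Y$. Two sets $I,J$
are \emph{skew} if $\rk(I\cup J)=\rk I+\rk J$. Subsets of skew sets are
skew. For a flat $Y$ disjoint from $A$, we have $\Nc_Y=\OM|_A$ if and
only if $Y$ is skew to $A$. The next lemma is a graded form of
Brylawski's short-circuit criterion \cite{Bry}.

\begin{lemma}\label{lem:threshold}
The set $A$ is a modular flat if and only if it is skew to every flat
disjoint from it. Moreover, $m(A)$ equals each of the following:
\begin{enumerate}[(i)]
\item the minimum of $\rk(Y\cup I)$, where $Y$ is a flat disjoint from
$A$ and $I\subseteq A$ is not skew to $Y$;
\item the minimum of $|C|-1$, where $C$ is a circuit meeting both $A$ and
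$E\setminus A$ with $\cl(C\setminus A)\cap A=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
A modular flat is skew to all flats disjoint from it. Conversely, let $A$
have this property. Testing with singletons shows that $A$ is a flat.
Given a flat $Z$, extend a basis of $Z\cap A$ by a set $J$ to a basis of
$Z$. Then $\cl J$ is disjoint from $A$, so
\[
  \rk(Z\cup A)=\rk(J\cup A)=|J|+\rk A=\rk Z-\rk(Z\cap A)+\rk A .
\]
Applying this criterion inside each flat $W$ gives (i).

A circuit as in (ii) yields the pair $Y=\cl(C\setminus A)$, $I=C\cap A$,
with $\rk(Y\cup I)=|C|-1$. Conversely, given a pair as in (i), the union
of a basis of $Y$ and a basis of $I$ is dependent. It contains a circuit
$C$ as in (ii), and $|C|-1\le\rk(Y\cup I)$.
\end{proof}

\subsection{The Salvetti complex}

The Salvetti poset of a loopless oriented matroid consists of the pairs
$(\sigma,T)$ with $T$ a tope and $\sigma\le T$, ordered by
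\[
  (\sigma,T)\le(\tau,R)\iff\sigma\ge\tau\text{ and }\sigma\circ R=T .
\]
It is the face poset of a connected regular cell complex, in which
$(\sigma,T)$ has dimension $\rk z(\sigma)$.

By \cite{GR,BZ}, the ring $H^*(\Sc;\ZZ)$ is the Orlik--Solomon algebra of
$\OM$, with $\omega_e$ pulled back from the circle $\Sc_{\{e\}}$. The
decomposition of this algebra along flats \cite[Ch.~3]{OT} says that the
maps $\wt\rho_Y$ induce an isomorphism
\begin{equation}\label{eq:brieskorn}
  H_q(\Sc;\ZZ)\xrightarrow{\ \cong\ }\bigoplus_{\rk Y=q}H_q(\Sc_Y;\ZZ),
\end{equation}
and that $H_q(\Sc_Y;\ZZ)$ is free of rank $|\mu(Y)|>0$. The summands with
$Y\cap A=\emptyset$ together form the annihilator of the degree $q$ part
of the ideal $(\omega_a\mid a\in A)$.

\begin{lemma}\label{lem:retract}
Let $W$ be a flat. The homotopy fiber of $\Sc_W\to\Sc_{A\cap W}$ is a
homotopy retract of $F_A$.
\end{lemma}

\begin{proof}
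Choose a covector $\alpha$ with $z(\alpha)=W$. Extending sign vectors by
$\alpha$ gives a section of $\Sc\to\Sc_W$, as in \cite[\S2.6]{Mue}.
Extending by $\alpha|_A$ gives a section of $\Sc_A\to\Sc_{A\cap W}$. Both
commute with restriction to $A$. So the map $\Sc_W\to\Sc_{A\cap W}$ is a
retract of the map $\wt\rho_A$.
\end{proof}

\section{Pairs of covectors}\label{sec:pairs}

For $x=(\sigma,\eta)\in\Lc^\vee\times\Lc^\vee$ let
$z(x)=z(\sigma)\cap z(\eta)$, which is a flat. One may think of $\sigma$
and $\eta$ as a real and an imaginary part. For subsets
$\Kc,\Kc'\subseteq\Lc$ define the subposets
\begin{align*}
  \Uc(\Kc,\Kc')&=\{x\in\Kc\times\Kc'\mid z(x)=\emptyset\}
     \subseteq\Lc^\vee\times\Lc^\vee,\\
  \Sc(\Kc,\Kc')&=\{(\sigma,T)\in\Sc\mid\sigma\in\Kc,\
     T|_{z(\sigma)}=\eta|_{z(\sigma)}\text{ for some }\eta\in\Kc'\}.
\end{align*}
Then $\Sc(\Kc,\Kc')$ is an order ideal of $\Sc(\Kc,\Lc)$. Exchanging the
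two coordinates identifies $\Uc(\Kc,\Kc')$ with $\Uc(\Kc',\Kc)$.

\begin{lemma}\label{lem:pairs}
Let $\Kc\subseteq\Lc$ be arbitrary and let $\Kc'=\Lc(\Nc)_{\ge\tau}$ for
a quotient $\Nc$ of $\OM$ and a sign vector $\tau$. Then
\[
  p:\Uc(\Kc,\Kc')\to\Sc(\Kc,\Kc'),\qquad
  (\sigma,\eta)\mapsto(\sigma,\sigma\circ\eta)
\]
is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $(\sigma,\eta)\le(\sigma',\eta')$, that is, $\sigma\ge\sigma'$ and
$\eta\ge\eta'$. Since $\eta'$ has no zero on $z(\sigma)$, we get
$\sigma\circ\sigma'\circ\eta'=\sigma\circ\eta$. So $p$ is order
preserving.

The preimage of the filter above $(\sigma_0,T_0)$ consists of the pairs
$(\sigma,\eta)$ with $\sigma\le\sigma_0$ and $\sigma_0\circ\eta=T_0$. On
it, the map $(\sigma,\eta)\mapsto(\sigma_0,\eta)$ is order preserving and
lies below the identity. It is therefore a deformation retraction onto a
copy of
\[
  \{\eta\in\Kc'\mid\eta|_{z(\sigma_0)}=T_0|_{z(\sigma_0)}\}.
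\]
This set is nonempty by the definition of $\Sc(\Kc,\Kc')$, and
contractible by Lemma~\ref{lem:convex}. Now apply Theorem~A.
\end{proof}

We write $\Uc=\Uc(\OM)=\Uc(\Lc,\Lc)$. The equivalence $p:\Uc\to\Sc$ is
the one of \cite{DF}. It commutes with restrictions and with inclusions
of loopless quotients.

For $x\in\Lc^\vee\times\Lc^\vee$ let $\Uc_{\le x}=\{u\in\Uc\mid u\le x\}$.
Given $A$ and a flat $Y$, put
\[
  \Qc=\{x\in\Lc^\vee\times\Lc^\vee\mid z(x)\cap A=\emptyset\},\qquad
  \Qc^Y=\{x\in\Qc\mid Y\subseteq z(x)\}.
\]
Then $\Uc$ is an order ideal of $\Qc$. The set $\Qc^Y$ is an order
filter, and it is nonempty exactly when $Y\cap A=\emptyset$.

\begin{lemma}\label{lem:local}
\begin{enumerate}[(i)]
\item If $Y\cap A=\emptyset$, restriction $\Qc^Y\to\Uc(\Nc_Y)$ is a
homotopy equivalence. In particular $\Qc\simeq\Sc_A$.
\item Restriction $\Uc_{\le x}\to\Uc(\OM|_{z(x)})$ is a homotopy
equivalence.
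\item The composite of $H_q(\Uc_{\le x})\to H_q(\Sc)$ with
\eqref{eq:brieskorn} is an isomorphism onto the sum of the $H_q(\Sc_Y)$
with $Y\subseteq z(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the preimage of the ideal below $(\tau,\tau')$ is
$\Lc^Y_{\ge\tau}\times\Lc^Y_{\ge\tau'}$. In (ii), with
$x=(\sigma,\eta)$, it is
$\Lc_{\ge\sigma\circ\tau}\times\Lc_{\ge\eta\circ\tau'}$. All four factors
are nonempty; in (ii), compose $\sigma$ and $\eta$ with covectors
extending $\tau$ and $\tau'$. Lemma~\ref{lem:convex} and Theorem~A give
both claims.

For (iii), let $Y$ have rank $q$. If $Y\not\subseteq z(x)$, then
$\Uc_{\le x}\to\Uc(\OM|_Y)$ factors through $\Uc(\OM|_Y)_{\le x|_Y}$. By
(ii) this is homotopy equivalent to $\Sc_{Y\cap z(x)}$, which has
dimension less than $q$. So the component at $Y$ vanishes. The remaining
components form an isomorphism by (ii) and \eqref{eq:brieskorn} for
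$\OM|_{z(x)}$.
\end{proof}

\section{Modular flats}\label{sec:modular}

We first show that topes can be glued along a modular flat.

\begin{lemma}\label{lem:glue}
Let $X$ be a modular flat and $Y$ any flat. Let $R$ be a tope of $\OM|_X$
and $T$ a tope of $\OM$ which agree on $X\cap Y$. Then some tope of $\OM$
agrees with $R$ on $X$ and with $T$ on $Y$.
\end{lemma}

\begin{proof}
We claim that for every tope $T'$ and every covector $\tau\le T'|_X$ of
$\OM|_X$ there is a covector $\sigma\le T'$ with $\sigma|_X=\tau$. Choose
$\gamma\le T'$ minimal with $\gamma|_X=T'|_X$, and let $Z=z(\gamma)$.

Then $\gamma$ is the only covector that vanishes on $Z$ and equals $T'$
on $X$. Otherwise choose such a covector $\gamma'\ne\gamma$ with
$S(\gamma,\gamma')$ minimal. Eliminating an element of
$S(\gamma,\gamma')$ would give another one with a smaller separating set.
So $S(\gamma,\gamma')=\emptyset$ and $\gamma'<\gamma$, contrary to the
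choice of $\gamma$.

The flat $Z$ is disjoint from $X$, hence skew to it. So there is
$\sigma\in\Lc^Z$ with $\sigma|_X=\tau$. By uniqueness
$\sigma\circ\gamma=\gamma$, so $\sigma\le\gamma\le T'$. This proves the
claim.

Among the topes $T'$ that agree with $T$ on $Y$, choose one with
$S(T'|_X,R)$ minimal, and suppose that this set is nonempty. A shortest
path from $T'|_X$ to $R$ in the tope graph of $\OM|_X$ gives
$e\in S(T'|_X,R)$ and a covector $\tau\le T'|_X$ with $z(\tau)=\{e\}$;
see \cite[\S4.2]{BLSWZ}. Note that $e\notin Y$. Take $\sigma$ as in the
claim, and a covector $\alpha$ with $z(\alpha)=Y$ and $\alpha_e=R_e$. The
tope $\sigma\circ\alpha\circ T'$ agrees with $T'$ on $Y$ and on
$X\setminus\{e\}$, and with $R$ at $e$. This contradicts minimality.
\end{proof}

\begin{proposition}\label{prop:modular}
Let $X$ be a modular flat. Then $\wt\rho_X$ is a poset quasi-fibration.
Its poset fiber over a vertex $(R,R)$ is the subcomplex
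$\Phi_R=\{(\sigma,T)\in\Sc\mid\sigma|_X=R\}$, of dimension at most
$\rk\OM-\rk X$.
\end{proposition}

\begin{proof}
Fix a tope $R$ of $\OM|_X$. For a covector $\tau$ of $\OM|_X$ let
$P(\tau)=(\wt\rho_X\downarrow(\tau,\tau\circ R))$. It consists of the
cells $(\sigma,T)$ with $\sigma|_X\ge\tau$ such that $T$ agrees with $R$
on $X\cap z(\sigma)$. By Lemma~\ref{lem:glue},
\[
  \Sc(\Lc_{\ge\tau},\Lc_{\ge R})=P(\tau),\qquad
  \Sc(\Lc_{\ge R},\Lc_{\ge\tau})=\Phi_R .
\]
For the second equality, apply the lemma to the tope $\tau\circ R$ and
the flat $z(\sigma)$, which is disjoint from $X$ when $\sigma|_X=R$.

Lemma~\ref{lem:pairs}, used before and after exchanging coordinates,
gives homotopy equivalences
\[
  P(\tau)\longleftarrow\Uc(\Lc_{\ge\tau},\Lc_{\ge R})\longrightarrow\Phi_R .
\]
They commute with the inclusions arising from $\tau'\ge\tau$. Hence
$P(\tau')\hookrightarrow P(\tau)$ is a homotopy equivalence. Every
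relation in $\Sc_X$ has the form $(\tau',\tau'\circ R)\le(\tau,R)$, so
$\wt\rho_X$ is a poset quasi-fibration. The dimension bound holds because
$z(\sigma)$ is skew to $X$ for $(\sigma,T)\in\Phi_R$.
\end{proof}

\section{Quotients of oriented matroids}\label{sec:quot}

If $\Nc$ is a loopless quotient of $\OM$, then $\Sc(\Nc)$ is a subposet
of $\Sc$. Let $n\ge1$. We call $\Nc$ \emph{$n$-generic} if every
independent set of $\OM$ with at most $n$ elements is independent in
$\Nc$. In that case $\Nc$ is loopless, and $\Nc|_I=\OM|_I$ whenever
$\rk_\OM I\le n$, since the two restrictions have the same rank.

\begin{proposition}\label{prop:lefschetz}
If $\Nc$ is an $n$-generic quotient of $\OM$, then
$\Sc(\Nc)\hookrightarrow\Sc$ is $(n-1)$-connected.
\end{proposition}

\begin{proof}
Let $\Lc'=\Lc(\Nc)$. We factor the inclusion as
\[
  \Sc(\Nc)=\Sc(\Lc',\Lc')\subseteq\Sc(\Lc',\Lc)\subseteq\Sc .
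\]

In $\Sc(\Lc',\Lc)$ the ideal below $(\sigma,T)$ is isomorphic to
$(\Lc'_{\ge\sigma})^\vee$, a cellular ball of dimension
$\rk_\Nc z(\sigma)$. So $\Sc(\Lc',\Lc)$ is the face poset of a regular
cell complex, and $\Sc(\Nc)$ is a subcomplex. If
$\rk_\Nc z(\sigma)\le n-1$, then $\rk_\OM z(\sigma)\le n-1$ by
genericity. Hence $\Nc|_{z(\sigma)}=\OM|_{z(\sigma)}$, and $(\sigma,T)$
lies in $\Sc(\Nc)$. So the first inclusion is $(n-1)$-connected.

By Lemma~\ref{lem:pairs} the second inclusion is equivalent to
$\Uc(\Lc',\Lc)\subseteq\Uc$. Exchanging coordinates and applying the
lemma again, it is equivalent to $\Sc(\Lc,\Lc')\subseteq\Sc$. This
subcomplex contains every cell $(\sigma,T)$ with
$\rk_\OM z(\sigma)\le n$. So the second inclusion is $n$-connected.
\end{proof}

When the rank drops by one, the first homology group that can be
nontrivial is infinite.

\begin{proposition}\label{prop:infinite}
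Let $\OM$ have rank $k\ge2$ and let $\Nc$ be a $(k-1)$-generic quotient
of rank $k-1$. Let $F$ be the homotopy fiber of
$\Sc(\Nc)\hookrightarrow\Sc$. Then $H_{k-2}(F;\kk)$ is infinite
dimensional for every field $\kk$.
\end{proposition}

\begin{proof}
If $k=2$, then $\Sc(\Nc)$ is a circle, while $H_1(\Sc;\ZZ)$ has rank
$|E|\ge2$. So the image of $\pi_1(\Sc(\Nc))$ has infinite index, and $F$
has infinitely many components.

Let $k\ge3$, so that $\Nc$ is simple. Fix $a\in E$. The singleton $\{a\}$
is a modular flat of both $\OM$ and $\Nc$. By
Proposition~\ref{prop:modular}, both Salvetti complexes quasi-fiber over
the circle $\Sc_{\{a\}}$. Their fibers $D'\subseteq D$ consist of the
cells with $\sigma_a=+$, and have order complexes of dimensions at most
$k-2$ and $k-1$. The inclusion $\Sc(\Nc)\subseteq\Sc$ is a map over the
circle, so $F$ is also the homotopy fiber of $D'\hookrightarrow D$.

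The space $D$ is connected, because $\Sc\to\Sc_{\{a\}}$ has a section.
The Wang sequence and \eqref{eq:brieskorn} show that
$H_{k-1}(D;\kk)\supseteq H_k(\Sc;\kk)\neq0$ and that $H_1(D;\ZZ)$ has
rank at least $|E|-1$. In particular $G=\pi_1(D)$ is infinite. Since
$\dim D'\le k-2$, we also get $H_{k-1}(D,D';\kk)\ne0$.

Let $\wt D$ be the universal cover of $D$ and $\wt D'$ the preimage of
$D'$. By Proposition~\ref{prop:lefschetz}, $F$ is $(k-3)$-connected. The
relative Serre spectral sequence therefore gives
\[
  H_{k-2}(F;\kk)\cong H_{k-1}(\wt D,\wt D';\kk),\qquad
  H_{k-2}(F;\kk)_G\cong H_{k-1}(D,D';\kk).
\]
So $H_{k-1}(\wt D,\wt D';\kk)$ is nonzero. There are no $k$-simplices, so
it is the space of relative $(k-1)$-cycles. A nonzero cycle has finite
support and the infinite group $G$ acts freely. Hence the cycle has
infinitely many translates with pairwise disjoint supports, and these are
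linearly independent.
\end{proof}

\section{A spectral sequence and the main result}\label{sec:main}

Fix $A\subseteq E$. For a flat $Y$ disjoint from $A$, let $F^Y$ be the
homotopy fiber of $\Sc(\Nc_Y)\hookrightarrow\Sc_A$. It is contractible if
$Y$ is skew to $A$.

\begin{proposition}\label{prop:ss}
With coefficients in $\ZZ$ or in a field, there is a first quadrant
spectral sequence
\[
  E^2_{p,q}=\bigoplus_{\rk Y=q,\ Y\cap A=\emptyset}
  H_q(\Sc_Y)\otimes H_p(F^Y)\ \Longrightarrow\ H_{p+q}(F_A).
\]
The composite of the edge map $E^2_{0,q}\to H_q(F_A)$ with
$H_q(F_A)\to H_q(\Sc)$ and \eqref{eq:brieskorn} is induced by the
augmentations of the groups $H_0(F^Y)$.
\end{proposition}

\begin{proof}
Let $\epsilon:\Ec\to|\Qc|$ be the path fibration. For a subposet
$P\subseteq\Qc$ write $\Ec(P)=\epsilon^{-1}|P|$, which is the homotopy
fiber of $P\hookrightarrow\Qc$. By Lemmas~\ref{lem:pairs}
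and~\ref{lem:local}(i),
\[
  \Ec(\Uc)\simeq F_A,\qquad \Ec(\Qc^Y)\simeq F^Y .
\]

Let $P\subseteq I\subseteq\Qc$ be subposets, and put
$P_{\le x}=P\cap\Qc_{\le x}$. The projection
\[
  \hocolim_{x\in I}|P_{\le x}|
  =\bigcup_{x\in I}|P_{\le x}|\times|I_{\ge x}|\longrightarrow|P|
\]
is a homotopy equivalence by the projection lemma \cite{WZZ}: over an
open simplex with top vertex $u$, its fiber is the cone $|I_{\ge u}|$.
Pulling back $\epsilon$ along this projection, we obtain
\begin{equation}\label{eq:descent}
  \hocolim_{x\in I}\Ec(P_{\le x})\simeq\Ec(P).
\end{equation}

Let $\Omega_x=\Ec(\Qc_{\le x})$. Since $\Qc_{\le x}$ is contractible, the
inclusion of any fiber of $\epsilon$ over $|\Qc_{\le x}|$ into $\Omega_x$
is a weak equivalence. Hence the maps
\[
  \Ec(\Uc_{\le x})\to|\Uc_{\le x}|\times\Omega_x,\quad
  \gamma\mapsto(\epsilon\gamma,\gamma),
  \qquad\text{and}\qquad
  \Ec(\Qc^Y_{\le x})\hookrightarrow\Omega_x\quad(x\in\Qc^Y)
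\]
are weak equivalences, natural in $x$. Applying \eqref{eq:descent} to
$(P,I)=(\Uc,\Qc)$ and to $P=I=\Qc^Y$ gives
\begin{equation}\label{eq:models}
  F_A\simeq\hocolim_{x\in\Qc}\,|\Uc_{\le x}|\times\Omega_x,\qquad
  F^Y\simeq\hocolim_{x\in\Qc^Y}\Omega_x .
\end{equation}

So $H_*(F_A)$ is the homology of the total complex of
\[
  \bigoplus_{x_0<\dots<x_s\text{ in }\Qc}
  C_q(\Uc_{\le x_0})\otimes C_t(\Omega_{x_0}).
\]
We regard this as a double complex with degrees $p=s+t$ and $q$, and
first take homology in the direction of $q$. By
Lemma~\ref{lem:local}(iii), the functor $x\mapsto H_q(\Uc_{\le x})$ is a
direct sum over the flats $Y$ of rank $q$. The summand for $Y$ is
constant with value $H_q(\Sc_Y)$ on the filter $\Qc^Y$ and zero
elsewhere. Thus the $q$-th row of $E^1$ is
\[
  \bigoplus_{\rk Y=q}H_q(\Sc_Y)\otimes
  \bigoplus_{x_0<\dots<x_s\text{ in }\Qc^Y}C_t(\Omega_{x_0}).
\]
The groups $H_q(\Sc_Y)$ are free, so \eqref{eq:models} gives the stated
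$E^2$ page. Finally, the edge map followed by $H_q(F_A)\to H_q(\Uc)$ is
induced by the inclusions $\Uc_{\le x}\subseteq\Uc$. The last assertion
therefore also follows from Lemma~\ref{lem:local}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y$ be a flat of rank $q\le m-1$ disjoint from $A$. If $I\subseteq A$
is independent in $\OM$ but dependent in $\Nc_Y$, then $I$ is not skew to
$Y$. Lemma~\ref{lem:threshold} gives $m\le\rk(Y\cup I)\le q+|I|-1$. So
$\Nc_Y$ is an $(m-q)$-generic quotient of $\OM|_A$, and
Proposition~\ref{prop:lefschetz} shows that
\begin{equation}\label{eq:conn}
  F^Y\text{ is }(m-q-2)\text{-connected}.
\end{equation}
For $m=\infty$ this means that $F^Y$ is contractible.

(i) Let $i\le m-2$. By \eqref{eq:conn}, the only term of total degree $i$
that can be nonzero is
\[
  E^2_{0,i}=\bigoplus_{\rk Y=i,\ Y\cap A=\emptyset}H_i(\Sc_Y).
\]
So the edge map $E^2_{0,i}\to H_i(F_A)$ is onto. Its composite with
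$H_i(F_A)\to H_i(\Sc)$ is the inclusion of these summands of
\eqref{eq:brieskorn}. Hence the edge map is an isomorphism, and
$H_i(F_A)\to H_i(\Sc)$ is split injective. The latter map is invariant
under the monodromy, so the monodromy is trivial. The statement on
cohomology follows by dualizing.

(ii) Choose a flat $W$ of rank $m$ such that $A\cap W$ is not a modular
flat of $\OM|_W$. The threshold of $A\cap W$ in $\OM|_W$ is again $m$. By
Lemma~\ref{lem:retract} we may assume that $W=E$, so $\rk\OM=m$. Let
$k=\rk A$.

By Lemma~\ref{lem:threshold}, some flat $Y$ is disjoint from $A$ and not
skew to it. Choose $Y$ of least possible rank $q_0$. A flat of rank
$q_0-1$ inside $Y$ is skew to $A$, so $\rk(Y\cup A)=q_0+k-1$. This number
is at least $m$ by Lemma~\ref{lem:threshold}, and at most $\rk\OM=m$.
Hence
\[
  q_0=m-k+1 .
\]
The quotient $\Nc_Y$ is loopless of rank $k-1$, so $k\ge2$. By the first
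paragraph it is $(k-1)$-generic. Proposition~\ref{prop:infinite} now
shows that $E^2_{k-2,q_0}$ is infinite dimensional over $\kk$. This term
has total degree $m-1$.

All flats of rank $q<q_0$ disjoint from $A$ are skew to $A$. Hence
$E^2_{p,q}=0$ for $p>0$ and $q<q_0$, and no nonzero differential ends in
position $(k-2,q_0)$. The finitely many differentials that start there
end in total degree $m-2$, where all terms are finite dimensional by
\eqref{eq:conn}. So $E^\infty_{k-2,q_0}$ is infinite dimensional, and so
is $H_{m-1}(F_A;\kk)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Proposition~\ref{prop:modular} gives (a)$\Rightarrow$(b), Theorem~B gives
(b)$\Rightarrow$(c), and (c)$\Rightarrow$(d) is clear. If $A$ is not a
modular flat, then $m(A)-1<\rk\OM$, so (d) fails by
Theorem~\ref{thm:main}(ii).
\end{proof}

\section{Fundamental groups}\label{sec:groups}

Since $m(A)\ge2$, Theorem~\ref{thm:main}(i) shows that $F_A$ is
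connected. So $\pi_1(\Sc)\to\pi_1(\Sc_A)$ is onto. Let $K_A$ be its
kernel. If $\Sc$ and $\Sc_A$ are aspherical, then $F_A$ is a classifying
space for $K_A$. This happens if $\OM$ and $\OM|_A$ are supersolvable
\cite[Thm.~1.1]{Mue}. It also happens if $\Sc$ is aspherical and $A$ is a
flat, since $\Sc_A$ is then a retract of $\Sc$. The two main theorems
give the following.

\begin{corollary}\label{cor:kernel}
Let $\Sc$ and $\Sc_A$ be aspherical and let $m=m(A)$. If $A$ is a modular
flat, then $K_A$ has a finite classifying space. Otherwise
$H_i(K_A;\ZZ)$ is finitely generated for $i\le m-2$, and $K_A$ is not of
type $FP_{m-1}$ over any field.
\end{corollary}

By \cite[Thm.~7.2]{Mue}, a modular flat of corank one with aspherical
localization has a free kernel. There are no other flats with this
property.

\begin{corollary}\label{cor:free}
Let $\Sc$ be aspherical and let $X\ne E$ be a flat. Then $K_X$ is free if
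and only if $X$ is modular of corank one.
\end{corollary}

\begin{proof}
A flat meets a flat of rank two in the empty set, a single element, or
all of it. So $m(X)\ge3$, and $H_1(K_X;\ZZ)$ is finitely generated. If
$K_X$ is free, it is therefore finitely generated, and $X$ is modular by
Corollary~\ref{cor:kernel}. Let $c$ be the corank of $X$. Extending a
basis of $X$ gives a flat of rank $c$ disjoint from $X$. So
$H_c(K_X;\ZZ)\ne0$ by Theorem~\ref{thm:main}(i), and $c=1$. Conversely,
for a modular flat of corank one the fiber in
Proposition~\ref{prop:modular} is a graph.
\end{proof}

\begin{corollary}
The oriented matroid $\OM$ is supersolvable if and only if $\Sc$ is
aspherical and there is a chain of flats
$\emptyset=X_0\subsetneq\dots\subsetneq X_s=E$ such that every map
$\pi_1(\Sc_{X_i})\to\pi_1(\Sc_{X_{i-1}})$ has a free kernel.
\end{corollary}

\begin{proof}
Necessity is \cite[Thms.~1.1 and~7.2]{Mue}. Conversely,
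Corollary~\ref{cor:free} shows that $X_{i-1}$ is modular of corank one in
$\OM|_{X_i}$. A modular flat of a modular flat is modular \cite{Bry}, so
the $X_i$ form a maximal chain of modular flats.
\end{proof}

\section{Examples and complex arrangements}\label{sec:examples}

The first example shows that part (i) of Theorem~\ref{thm:main} cannot be
seen by comparing poset fibers.

\begin{example}\label{ex:circuit}
For $r\ge4$ let $\OM$ be given by the real linear forms
\[
  x_1,\ \dots,\ x_{r-1},\ y,\ y+x_1+\dots+x_{r-1},
\]
and let $A=\{x_1,\dots,x_{r-1}\}$. The only circuit is $E$, and $m(A)=r$.
The poset fiber over the positive tope of $\OM|_A$ is a graph, while over
a tope with mixed signs it is a torus. So the poset fibers already differ
in degree two. Nevertheless $F_A$ has the homology of a torus up to
degree $r-2$, and $H_{r-1}(F_A)$ is not finitely generated.
\end{example}

\begin{example}
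For $n\ge3$ join a vertex $v_0$ to every vertex of a path
$v_1,\dots,v_n$. This graph is chordal, so its oriented matroid is
supersolvable. The set $A=\{v_0v_1,v_0v_n\}$ is a flat. A circuit as in
Lemma~\ref{lem:threshold}(ii) must contain both edges of $A$, so it is
the outer cycle, and $m(A)=n$. Hence the kernel of
$\pi_1(\Sc)\to\ZZ^2$ has finitely generated homology up to degree $n-2$
but not in degree $n-1$. Thus every threshold possible for a flat occurs
within the supersolvable class.
\end{example}

Now let $E$ be an essential central arrangement of complex hyperplanes,
defined by linear forms $\ell_e$. For $A\subseteq E$ let $M_A$ be the
complement of the hyperplanes in $A$, and let $F_A$ be the homotopy fiber
of $M_E\hookrightarrow M_A$. The threshold is defined by the underlying
matroid.

\begin{theorem}\label{thm:complex}
Theorem~\ref{thm:main} holds with $M_E$ and $M_A$ in place of $\Sc$ and
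$\Sc_A$. Conditions (a), (c) and (d) of Theorem~\ref{thm:equiv} are
equivalent.
\end{theorem}

\begin{proof}
The implication (a)$\Rightarrow$(c) is Paris's theorem \cite{Par,FP}. For
the rest we supply the inputs of Section~\ref{sec:main}, which then
applies unchanged.

Formula \eqref{eq:brieskorn} is Brieskorn's lemma \cite{OT}. For
Lemma~\ref{lem:retract}, take a small ball $B$ around a generic point of
the intersection of the hyperplanes in $W$. The map
$B\cap M_E\to B\cap M_A$ includes into $M_E\to M_A$, which includes into
$M_W\to M_{A\cap W}$. The composite is a homotopy equivalence on source
and target.

As in \cite{BZ}, cut the space into cones by the real hyperplanes
$\operatorname{Re}\ell_e=0$ and $\operatorname{Im}\ell_e=0$, ordered by
reverse inclusion of closures. Let $z(x)$ be the set of hyperplanes of
$E$ containing the cone $x$, and define $\Uc$, $\Qc$ and $\Qc^Y$ as
before. These posets model $M_E$, $M_A$ and the part of $M_A$ lying on
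all hyperplanes of $Y$. The poset $\Uc_{\le x}$ models the intersection
of $M_E$ with the open star of $x$, which is homotopy equivalent to
$M_{z(x)}$. This gives Lemma~\ref{lem:local}, with (iii) deduced as
before.

The $n$-generic quotients that occur are sections of an essential
arrangement, with complement $M$, by a linear subspace $L$ transverse to
all intersections of codimension at most $n$. If $n$ is at least the
rank, $L$ is the whole space. Otherwise a generic $n$-dimensional
subspace $L'\subseteq L$ is generic both for the arrangement and for its
section. By the Lefschetz theorem for complements (see \cite{DP}), the
inclusions of $L'\cap M$ into $L\cap M$ and into $M$ are both
$(n-1)$-connected. Hence so is $L\cap M\hookrightarrow M$. This is
Proposition~\ref{prop:lefschetz}.

In the proof of Proposition~\ref{prop:infinite}, let $D'\subseteq D$ be
the slices $\ell_a=1$. They are homotopy equivalent to finite complexes
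of dimensions $k-2$ and $k-1$. Replace the pair by the mapping cylinder
of a cellular map, which has dimension $k-1$, and argue as before.
\end{proof}

The spectral sequence does not handle local systems on $F_A$ with
nontrivial monodromy around the elements outside $A$. It therefore leaves
the following question open for $3\le m<\infty$.

\begin{question}\label{que}
Is $F_A$ homotopy equivalent to a CW-complex with finite
$(m-2)$-skeleton, where $m=m(A)$?
\end{question}

By Theorem~\ref{thm:main}(ii), a finite $(m-1)$-skeleton is impossible.

\end{document}
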